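# An elementary proof of sharp linear volume growth for three-manifolds with positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Xu and Zhang determined the sharp linear volume growth, with rigidity, of complete noncompact three-manifolds with $\mathrm{Ric}\ge0$ and scalar curvature at least $2$. We give a short proof from textbook comparison geometry and the linear equation $u-\Delta u=f$. It uses no $\mu$-bubbles or minimal surfaces, no Cheeger–Colding theory, no diameter estimate, and no properness theorem for Busemann functions.

## 1. Introduction

Throughout, $(M^3,g)$ is connected, complete and noncompact, with $\mathrm{Ric}\ge0$. It need not be orientable. We write $R$ for the scalar curvature and $|\cdot|$ for volume or area. Fix $p\in M$ and put
$$B(r)=B_p(r),\qquad V(r)=|B(r)|,\qquad \Theta=\limsup_{r\to\infty}\frac{V(r)}{2r}.$$

**Theorem** (Wei–Xu–Zhang [WXZ]). *Suppose that $R\ge2$.*

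1. *If $M$ has one end, then $0<\Theta\le2\pi$.*
2. *If $M$ has at least two ends, then $M$ is isometric to $S\times\mathbb R$, where $S$ is a closed surface of curvature at least $1$, and $0<\Theta\le4\pi$.*
3. *$\Theta=4\pi$ if and only if $M$ is isometric to $\mathbb S^2\times\mathbb R$, where $\mathbb S^2$ is the unit round sphere.*

### Previous proofs

Linear growth with a non-sharp constant is due to Munteanu and Wang [MW1]. Chodosh, Li and Stryker [CLS] gave another proof of linear growth. The proof in [WXZ] follows their strategy, combining area and diameter bounds for $\mu$-bubbles with the Cheeger–Colding almost splitting theorem. As reported in [ZZ], Huang and Liu [HL] obtained the sharp bound independently.

The simplest earlier proof that I know is that of Zhou and Zhu [ZZ], which also treats positive bi-Ricci curvature in dimensions up to seven. By viewing a ball from a distant point, they avoid almost splitting and the diameter bound. They still use:

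- the existence, regularity and stability of $\mu$-bubbles;
- Sormani's theorem [So] that Busemann functions are proper under linear volume growth;
- the Shen–Sormani theorem [SS] on codimension-one homology;
- the hypersurface comparison lemma of [WXZ].

J. Zhu [Z] recently extended their result to all dimensions, again with minimizing boundaries of prescribed mean curvature.

Munteanu and Wang [MW2] proved a sharp bound for $\int_{B(r)}R$, which gives the upper bound in (1) when $R$ is also bounded above. Their proof uses the $\mu$-bubble diameter bound as well. The recent proofs of Gromov's volume growth conjecture in all dimensions [A, Ge, KZ] do not give the sharp constant.

### What is new

The theorem is known, and the contribution here is the proof. It needs none of the four inputs listed above. There are two main changes.

- **A linear equation replaces $\mu$-bubbles** (Lemma 1). If $f$ is a cutoff function and $u-\Delta u=f$, then one integration by parts bounds the integral of $|A|^2+\mathrm{Ric}(\nu,\nu)$ over some level set of $u$. This integral controls the error in the Gauss equation. No pointwise gradient estimate is needed.
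- **A measure argument replaces Sormani's theorem** (Lemma 3(ii)). We do not show that the Busemann function $b$ is bounded below. We only show that, if $M$ has no line, the part of $B(r)$ where $b<0$ has volume $o(r)$.

Several ideas are borrowed. Comparison from a distant point comes from [ZZ], and volume comparison for Busemann level sets goes back to [So]. Combining Bochner's formula with Gauss–Bonnet on level sets is the method of Stern [St] and Munteanu–Wang [MW1, MW2]. The paper [MW2] also uses a solution of $\Delta h=h$, following Schoen and Yau. The Hessian inequality in Lemma 1 is that of Sternberg and Zumbrun [SZ]. Lemma 2 is a known covering trick; compare [CP, SS].

### Standard facts used

**(BG)** *Bishop–Gromov and Laplacian comparison.* In polar coordinates about any point $x$, inside the cut locus, $dV=J(\rho,\theta)\,\rho^2\,d\rho\,d\theta$ with $J$ nonincreasing in $\rho$. The ratio $|B_x(r)|/r^3$ is nonincreasing and at most $4\pi/3$. Also $\Delta\, d(x,\cdot)^2\le6$ weakly.

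**(CG)** *The splitting theorem* [CG]. A complete manifold with $\mathrm{Ric}\ge0$ that contains a line is isometric to a product $S\times\mathbb R$. A complete manifold with more than one end contains a line, so under $\mathrm{Ric}\ge0$ there are at most two ends.

We also use basic linear elliptic theory, the Bochner and coarea formulas, the Gauss equation, and the theorems of Sard, Myers and Gauss–Bonnet. The three lemmas below do not assume $R\ge2$.

## 2. A good enclosing surface

For a surface in $M$ with unit normal $\nu$ and second fundamental form $A$, put
$$Q=|A|^2+\mathrm{Ric}(\nu,\nu)\ \ge 0.$$

**Lemma 1.** *For every $r>0$ there is a bounded open set $\Omega\supset B(r)$ with smooth boundary such that*
$$\int_{\partial\Omega}Q\le 1024\,\frac{V(r)}{r^3}.$$

*Proof.* Both sides are scale invariant, so we may take $r=1$. Choose a smooth $f:M\to[0,1]$, supported in $B(8)$, with $f=1$ on $B(6)$ and $|\nabla f|\le1$. Solve
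$$u-\Delta u=f$$
by taking the increasing limit of the solutions $u_k$ with zero boundary values on a smooth exhaustion of $M$. The maximum principle gives $0\le u_k\le1$, and
$$\int (u_k^2+|\nabla u_k|^2)=\int fu_k\le\int f.$$
So $u$ is smooth, $0\le u\le1$, and $\int_M|\nabla u|^2<\infty$.

*Location of the level sets.* Suppose that $f\equiv c\in\{0,1\}$ on a ball $B_x(s)$. On this ball $z=|u-c|$, which is either $u$ or $1-u$, satisfies $\Delta z=z$. By (BG), the function $\psi=(d(x,\cdot)^2+6)/s^2$ satisfies $\Delta\psi\le\psi$ weakly. On the boundary of the ball, $\psi>1\ge z$. The maximum principle gives
$$|u(x)-c|\le \psi(x)=6/s^2 .$$
Hence $u\to0$ at infinity, and $u\ge1-6/25>3/4$ on $B(1)$. For $t\in(\frac14,\frac34)$, the set $\{u>t\}$ is therefore bounded and contains $B(1)$.

*Curvature of the level sets.* Where $\nabla u\neq0$, let $\nu$, $A$ and $Q$ refer to the level set of $u$ through the point. Elsewhere put $Q=0$. We claim that
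$$\int_M Q\,|\nabla u|\le\int_M|\nabla f|. \tag{2.1}$$

Let $\varepsilon>0$ and $w=(|\nabla u|^2+\varepsilon^2)^{1/2}$. Bochner's formula reads
$$w\Delta w=|\nabla^2u|^2-|\nabla w|^2+\mathrm{Ric}(\nabla u,\nabla u)+|\nabla u|^2-\langle\nabla f,\nabla u\rangle .$$
Where $\nabla u\ne0$, we have $|\nabla w|\le|\nabla^2u(\nu,\cdot)|$, and the tangential block of $\nabla^2u$ is $\pm|\nabla u|A$. Thus $|\nabla^2u|^2-|\nabla w|^2\ge|\nabla u|^2|A|^2$ there. Where $\nabla u=0$, we have $\nabla w=0$. In both cases,
$$Q\,\frac{|\nabla u|^2}{w}\le|\nabla f|+\Delta w. \tag{2.2}$$

Let $\eta:M\to[0,1]$ be Lipschitz with compact support. Integrating by parts and completing the square gives
$$
\begin{aligned}
\int\eta^2\Big(1-\frac\varepsilon w\Big)\Delta w
&=-\int\Big(\varepsilon\eta^2\frac{|\nabla w|^2}{w^2}+2\eta\,\frac{w-\varepsilon}{w}\langle\nabla\eta,\nabla w\rangle\Big)\\
&\le\frac1\varepsilon\int(w-\varepsilon)^2|\nabla\eta|^2 .
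\end{aligned}
$$
Since $0\le w-\varepsilon\le|\nabla u|$, it follows from (2.2) that
$$\int\eta^2\Big(1-\frac\varepsilon w\Big)Q\,\frac{|\nabla u|^2}{w}\le\int|\nabla f|+\frac{\sup|\nabla\eta|^2}{\varepsilon}\int|\nabla u|^2 .$$
By completeness we can let $\eta\to1$ with $\sup|\nabla\eta|\to0$. Then let $\varepsilon\to0$. The integrand on the left is nonnegative, so Fatou's lemma gives (2.1).

By the coarea formula, (2.1) and (BG),
$$\int_{1/4}^{3/4}\Big(\int_{\{u=t\}}Q\Big)\,dt\le V(8)\le512\,V(1).$$
By Sard's theorem, some regular value $t\in(\frac14,\frac34)$ satisfies $\int_{\{u=t\}}Q\le1024\,V(1)$. Take $\Omega=\{u>t\}$. ∎

The surface $\partial\Omega$ may be disconnected, but we need only one of its components.

**Lemma 2.** *Suppose that $M$ has one end, and let $\Omega\supset B(r)$ be a bounded open set with smooth boundary. Then some component of $\partial\Omega$ is the whole boundary of a smooth bounded open set $D\supset B(r)$.*

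*Proof.* Replace $\Omega$ by its component containing $B(r)$. Let $U$ be the unique unbounded component of $M\setminus\overline\Omega$, and put $D=M\setminus\overline U$. Then $D$ is bounded and contains $\Omega$, and $\partial D=\partial U$ is a nonempty union of components of $\partial\Omega$.

Suppose that $\partial U$ has two distinct components $\Sigma$ and $\Sigma'$. The connected sets $\Omega$ and $U$ lie on the two sides of $\Sigma$ and are joined across $\Sigma'$. So $M\setminus\Sigma$ is connected.

Cut three copies of $M$ along $\Sigma$ and glue them cyclically. The result is a connected Riemannian cover of $M$, which is complete and has $\mathrm{Ric}\ge0$. Removing the three compact lifts of $\Sigma$ leaves three unbounded components. The cover thus has at least three ends, contrary to (CG). ∎

## 3. From area to volume

**Lemma 3.** *Let $a<\infty$. Suppose that every compact subset of $M$ lies in a smooth bounded open set $D$ with $|\partial D|\le a$. Then:*

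*(i) $V(r)\le2ar$ for all $r>0$;*

*(ii) if $M$ contains no line, then $\limsup_{r\to\infty}V(r)/r\le a$.*

*Proof.* Let $\gamma$ be a unit speed ray from $p$. The functions $b_j=j-d(\cdot,\gamma(j))$ are $1$-Lipschitz and vanish at $p$. As $j\to\infty$ they increase, locally uniformly, to the Busemann function $b$. Both parts follow from one comparison.

> $(*)$ Let $E$ be compact and nonempty, and let $F$ be bounded and Borel. Suppose that, for all large $j$, every minimizing geodesic from $\gamma(j)$ to a point of $E$ spends length at least $\ell$ in $F$. Then $\ell\,|E|\le(\operatorname{osc}_E b)\,|F|$.

To prove $(*)$, use polar coordinates about $\gamma(j)$. Consider a radial geodesic, stopped at its cut point, that first meets $E$ at $\rho=\rho_0$. It spends length at most $\operatorname{osc}_Eb_j$ in $E$, and there $J\le J(\rho_0,\theta)$ by (BG). Before $\rho_0$ it spends length at least $\ell$ in $F$, and there $J\ge J(\rho_0,\theta)$. Integrating over $\theta$ gives
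$$\ell\int_E\rho^{-2}\,dV\le(\operatorname{osc}_Eb_j)\int_F\rho^{-2}\,dV .$$
Multiply by $j^2$ and let $j\to\infty$. Since $\rho/j\to1$ uniformly on $E\cup F$, this proves $(*)$.

(i) Given a compact set $E$, choose $D\supset E$ with $|\partial D|\le a$. Apply $(*)$ with the collar $F=\{0<d(\cdot,D)\le\delta\}$ and $\ell=\delta$. As $\delta\to0$ we have $|F|/\delta\to|\partial D|$, so $|E|\le a\operatorname{osc}_Eb$. Exhausting the set $\{s\le b\le t\}$ by compact sets, we obtain
$$|\{s\le b\le t\}|\le a\,(t-s)\qquad\text{for all }s<t. \tag{3.1}$$
Since $|b|\le r$ on $B(r)$, this proves (i).

(ii) For $T>0$, let $Z_T$ be the set of points of $\{0\le b\le1\}$ that are midpoints of minimizing geodesics of length $2T$. These sets are closed and decrease as $T$ grows. They have finite volume by (3.1). A point in all of them would lie on a line, so their intersection is empty. Hence
$$|Z_T|\to0\qquad\text{as }T\to\infty. \tag{3.2}$$

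Fix $r>T$ and put $E=\overline{B(r)}\cap\{b\le-T\}$. We claim that $|E|\le r|Z_T|$. We may assume that $E$ is nonempty, and then $\operatorname{osc}_Eb\le r$.

Let $j\ge 2r+1+T$, and let $\sigma$ be a unit speed minimizing geodesic from a point $x\in E$ to $\gamma(j)$. Its length is at least $r+1+T$. Moreover,
$$b(\sigma(T))\le b(x)+T\le0,$$
$$b(\sigma(r+1))\ge b_j(\sigma(r+1))=b_j(x)+r+1\ge1 .$$
Since $b$ is $1$-Lipschitz, $\sigma|_{[T,r+1]}$ spends length at least $1$ in $\{0\le b\le1\}$. All these points lie in $Z_T$, because $\sigma$ extends a distance $T$ on either side of them. They also lie in $\overline{B(2r+1)}$. Applying $(*)$ with $F=Z_T\cap\overline{B(2r+1)}$ and $\ell=1$ proves the claim.

The rest of $B(r)$ lies in $\{-T\le b\le r\}$. By (3.1),
$$V(r)\le a\,(r+T)+r\,|Z_T| .$$
Divide by $r$ and let $r\to\infty$. Then let $T\to\infty$ and use (3.2). ∎

## 4. Proof of the theorem

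**Positivity.** This is the Calabi–Yau linear lower bound, and we recall its standard proof. Let $d(p,q)=r>1$. Then $B(1)\subset B_q(r+1)\setminus B_q(r-1)$ and $B_q(r+1)\subset B(2r+1)$. By (BG),
$$V(1)\le\Big(1-\Big(\frac{r-1}{r+1}\Big)^3\Big)|B_q(r+1)|\le\frac6{r+1}\,V(2r+1).$$
Hence $\Theta>0$.

**Case 1: $M$ contains a line.** By (CG), $M=S\times\mathbb R$. The surface $S$ has curvature $K=R/2\ge1$, so it is closed by Myers' theorem, and $M$ has two ends. Since
$$2(r-\operatorname{diam}S)\,|S|\le V(r)\le2r\,|S|,$$
we have
$$\Theta=|S|\le\int_SK=2\pi\chi(S)\le4\pi .$$
Thus $\Theta=4\pi$ if and only if $K\equiv1$ and $\chi(S)=2$, that is, $S$ is the unit round sphere.

**Case 2: $M$ contains no line.** Then $M$ has one end. For each $r>0$, Lemmas 1 and 2 give a smooth bounded open set $D_r\supset B(r)$ with connected boundary $\Sigma_r$. Since $Q\ge0$, discarding the other components does not increase its integral, so $\int_{\Sigma_r}Q\le1024\,V(r)/r^3$.

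Let $K$ be the Gauss curvature of $\Sigma_r$. The Gauss equation gives
$$1\le\frac R2=K+\mathrm{Ric}(\nu,\nu)-\det A\le K+Q .$$
Since $\Sigma_r$ is closed and connected, $\int_{\Sigma_r}K\le4\pi$ by Gauss–Bonnet. Therefore
$$|\partial D_r|\le4\pi+1024\,\frac{V(r)}{r^3}. \tag{4.1}$$

By (BG), the right side of (4.1) is bounded independently of $r$. Lemma 3(i) then gives $V(r)=O(r)$, so the right side of (4.1) in fact tends to $4\pi$. Thus Lemma 3(ii) applies with every $a>4\pi$. It gives $\limsup V(r)/r\le4\pi$, that is, $\Theta\le2\pi$.

A one-ended $M$ falls under Case 2, which proves (1). An $M$ with at least two ends falls under Case 1, which proves (2). The value $\Theta=4\pi$ occurs only in Case 1, and there exactly for $\mathbb S^2\times\mathbb R$, which proves (3). ∎

**Remark.** The same proof works if $R\ge2$ only outside a compact set. In Case 1, $R$ is constant along the $\mathbb R$ factor, and in Case 2, $\Sigma_r$ lies outside $B(r)$. Lemma 3(i) and the product structure also give $|B_x(r)|\le8\pi r$ for all $x\in M$ and $r>0$. This recovers the three-dimensional volume bounds of [ZZ].

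## References

[A] G. Antonelli, *Universal volume growth bounds from positive intermediate curvature*, arXiv:2608.14507.

[CG] J. Cheeger and D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971).

[CLS] O. Chodosh, C. Li and D. Stryker, *Volume growth of 3-manifolds with scalar curvature lower bounds*, Proc. Amer. Math. Soc. 151 (2023).

[CP] G. Carron and E. Pedon, *On the differential form spectrum of hyperbolic manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004).

[Ge] J. Ge, *Heat kernel geometry and Gromov's volume growth conjecture*, arXiv:2608.13553.

[HL] X.-T. Huang and S. Liu, *Optimal asymptotic volume ratio for noncompact 3-manifolds with asymptotically nonnegative Ricci curvature and a uniformly positive scalar curvature lower bound*, J. Geom. Anal. 35 (2025), article 78.

[KZ] B. Kong and X. Zhu, *Positive scalar curvature and volume growth*, arXiv:2608.14438.

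[MW1] O. Munteanu and J. Wang, *Geometry of three-dimensional manifolds with positive scalar curvature*, Amer. J. Math.

[MW2] O. Munteanu and J. Wang, *Sharp integral bound of scalar curvature on 3-manifolds*, arXiv:2505.10520.

[So] C. Sormani, *Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth*, J. Differential Geom. 48 (1998).

[SS] Z. Shen and C. Sormani, *The codimension one homology of a complete manifold with nonnegative Ricci curvature*, Amer. J. Math. 123 (2001).

[St] D. Stern, *Scalar curvature and harmonic maps to $S^1$*, J. Differential Geom. 122 (2022).

[SZ] P. Sternberg and K. Zumbrun, *A Poincaré inequality with applications to volume-constrained area-minimizing surfaces*, J. Reine Angew. Math. 503 (1998).

[WXZ] G. Wei, G. Xu and S. Zhang, *Volume growth and positive scalar curvature*, arXiv:2405.04001.

[Z] J. Zhu, *Sharp volume estimates under positive bi-Ricci curvature in all dimensions*, arXiv:2611.35643.

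[ZZ] J. Zhou and J. Zhu, *Optimal volume bound and volume growth for Ricci-nonnegative manifolds with positive bi-Ricci curvature*, arXiv:2406.18343.
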